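\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\let\subset\subseteq
\def\calZ{\mathcal{Z}}

\title[An optimal bound for the graph sharing game]{An optimal bound for the graph sharing game on graphs with a forbidden subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two players alternately take vertices of a weighted connected graph, subject to the rule that the taken vertices form a connected set.
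Gągol, Micek, and Walczak showed that the first player can secure a proportion $c_n>0$ of the total weight on every graph of odd order with no subdivision of $K_n$.
Their bound on $c_n$ is exponentially small, and they expected a polynomial one to hold.
We prove that the best possible $c_n$ is $\Theta(1/n)$.
The proof rests on counting the monomials of a polynomial over $\mathbb{F}_2$ that records which player runs out of harmless moves first.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph whose vertices carry non-negative weights, with total weight $w(G)$.
In the \emph{graph sharing game}, Alice and Bob take turns claiming one vertex at a time until none is left.
Alice begins anywhere, and each later vertex must have a neighbor that has already been claimed, by either player.
Both try to collect as much weight as they can.

The game was introduced by Cibulka, Kynčl, Mészáros, Stolař, and Valtr \cite{CKM13} and by Micek and Walczak \cite{MW}.
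On a cycle it is Winkler's pizza problem, in which Alice can always get $4/9$ of the weight and sometimes no more \cite{CKM10,KMU}.
In general, parity matters.
Micek and Walczak \cite{MW} showed that Alice gets at least $1/4$ of any tree of odd order, whereas her share can be arbitrarily small on trees of even order and on general graphs of odd order.

Let $c_n$ be the largest proportion of the weight that Alice can guarantee on all weighted connected graphs of odd order with no subdivision of $K_n$.
The main theorem of Gągol, Micek, and Walczak \cite{GMW} states that $c_n>0$.
Their proof yields $c_n=\Omega(2^{-p(n)})$ for a polynomial $p$, and they expected that $c_n$ is in fact at least an inverse polynomial in $n$.
A bound of that kind, $\Omega(n^{-3}\log^{-3/2}n)$, was obtained by Gągol \cite{Gag} under the stronger assumptions that $K_n$ is excluded as a minor and that all weights are $0$ or $1$.
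We determine the order of magnitude of $c_n$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ with the following property.
For every $n$ and every weighted connected graph $G$ of odd order with no subdivision of $K_n$, Alice has a strategy to collect weight at least $cw(G)/n$.
Moreover, for $n\geq 3$,
\[
\frac{c}{n}\leq c_n\leq\frac{1}{n-2}.
\]
\end{theorem}

The new part is the lower bound.
The upper bound comes from an example in \cite{MW}, which also gives the following.

\begin{corollary}
\label{cor:main}
The largest proportion that Alice can guarantee on connected graphs of odd order is $\Theta(1/n)$ for graphs with no $K_n$ minor and for graphs of treewidth at most $n$.
The same holds for graphs with no subdivision of $H$, where $H$ is any $n$-vertex graph with a matching of size $\Omega(n)$.
\end{corollary}

Our constant $c$ is small, and we do not know whether $nc_n\to 1$.

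The proof begins by passing to a set $B$ that carries a constant proportion of the weight and in which no three vertices of equal weight have a common neighbor.
If the weights in $B$ are spread over many orders of magnitude, then we find a connected set that separates two parts of $B$, each of weight $\Omega(w(G)/n)$, and this is enough for Alice.
Otherwise, we can assume that the weights in $B$ are within a factor of $n^{1/6}$ of each other.
In the main case, Alice then maintains a nested sequence of connected sets of odd size, one for each weight, and plays inside the smallest one.
Bob is the first to leave it, and in doing so he hands her a vertex $b\in B$.
We show that she can restore all the parities by giving up weight $O(nw(b))$.

From earlier work on the game we use three results, stated in Section \ref{sec:background}, none of which involves the forbidden subdivision.
Section \ref{sec:example} contains the upper bound.
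Section \ref{sec:structure} constructs the set $B$ and studies its subsets, and Section \ref{sec:strategies} completes the proof of Theorem \ref{thm:main}.

\section{Background}
\label{sec:background}

\subsection{Terminology and notation}

Graphs are finite and simple.
For a set $S$ of vertices, $N(S)$ is the set of vertices outside $S$ with a neighbor in $S$, and $N[S]=N(S)\cup S$.
We write $N(v)$ and $N[v]$ when $S=\{v\}$.
Connected sets are non-empty, and components are identified with their vertex sets.

The next two pieces of notation follow \cite{GMW}.
For a weighted graph $F$, let $w^\star(F)$ be the total weight of $F$ minus the weight of its heaviest component.
For $S\subset V(F)$, let $F\{S\}$ be the graph on $S$ in which two vertices are adjacent if $F$ has a path between them with no inner vertex in $S$.
The graphs $K_1$ and $K_2$ count as cycles.

Except in Section \ref{sec:example}, we fix a weighted connected graph $G$ with vertex set $V$, with $|V|$ odd, and with no subdivision of $K_n$.
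We let $\alpha$ denote the largest weight that Alice can guarantee on $G$.
Clearly, $\alpha\geq w(v)$ for every $v\in V$, and lowering weights cannot increase $\alpha$.
All constants implicit in $O$ and $\Omega$ are absolute.
Since the class of graphs under consideration grows with $n$, we may and do assume that $n$ exceeds a suitable absolute constant.

\subsection{Known results on the game}

Statement numbers in \cite{GMW} refer to the arXiv version.

\begin{theorem}[{\cite[Corollary 4.6]{GMW}}]
\label{thm:trichotomy}
There is an absolute constant $c'>0$ such that every weighted connected graph $F$ has a set $S$ of vertices satisfying one of the following:
\begin{enumerate}
\item $S$ is connected and $w^\star(F\setminus S)\geq c'w(F)$;
\item $S$ is connected and $w(N(S))\geq c'w(F)$;
\item $F\{S\}$ is a cycle and $w(S)\geq c'w(F)$.
\end{enumerate}
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.1]{MW}; see also \cite[Lemma 5.1]{GMW}}]
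\label{lem:components}
If a set $T$ has been taken and it is Alice's turn, then she can collect at least $\frac12w^\star(G\setminus T)$ in the rest of the game.
\end{lemma}

\begin{lemma}[{\cite[Lemma 5.3]{GMW}}]
\label{lem:cycle}
Suppose that the sets $N[v]$ with $w(v)>0$ are pairwise disjoint, and let $F$ arise from $G$ by contracting each of them to a vertex of weight $w(v)$.
If $F\{S\}$ is a cycle, then $\alpha\geq\frac16w(S)$.
\end{lemma}

\subsection{Subdivisions}

\begin{theorem}[Bollobás, Thomason \cite{BT}; Komlós, Szemerédi \cite{KS}]
\label{thm:degree}
Every graph with no subdivision of $K_n$ has a vertex of degree $O(n^2)$.
Hence it has $O(n^2)$ edges per vertex and is $O(n^2)$-colorable.
\end{theorem}

The first part of the next lemma is known from work on kernelization \cite{KLP,LRRS}; we include its short proof.
For sets $U$ and $Z$, let $U(Z)$ be the set of vertices of $U$ at distance exactly $2$ from $Z$ in $G$.

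\begin{lemma}
\label{lem:contacts}
Let $U\subset V$, and let $\calZ$ be a family of pairwise disjoint connected subsets of $V\setminus U$.
\begin{enumerate}
\item At most $O(n^2|U|)$ members of $\calZ$ have $n$ or more neighbors in $U$.
\item Suppose that $U$ is independent, that every vertex has at most two neighbors in $U$, and that the members of $\calZ$ avoid $N[U]$.
Then at most $O(n^4|U|)$ members $Z$ satisfy $|U(Z)|\geq 4n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with the edgeless graph $F$ on $U$.
For each of the members in question, add to $F$ a new edge between two of its neighbors, and represent that edge by a path through the member.
At every stage $G$ contains a subdivision of $F$, so $F$ has no subdivision of $K_n$.
Therefore a non-adjacent pair can always be found, and $F$ ends up with $O(n^2|U|)$ edges.

(2) Consider paths of the form $uxQx'u'$, where $u,u'\in U$, $x,x'\in N(U)$, and $Q$ is a path inside a member of $\calZ$.
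Take a maximal family of such paths in which no two have the same pair of ends, share an inner vertex, or use the same member.
Their pairs of ends form a graph $F$ on $U$ with no subdivision of $K_n$.
Thus $O(n^2|U|)$ members are used, and the set $X$ of vertices of $N(U)$ on these paths has size $O(n^2|U|)$.
By (1), at most $O(n^4|U|)$ members have $n$ or more neighbors in $X$.

Let $Z$ be an unused member with fewer than $n$ neighbors in $X$, and suppose that $|U(Z)|\geq 4n$.
At least $2n$ vertices of $U(Z)$ have a neighbor in $N(Z)\setminus X$, and for $n$ of them these neighbors can be chosen distinct.
Two of these $n$ vertices are non-adjacent in $F$.
Joining them through $Z$ contradicts maximality.
\end{proof}

\subsection{Polynomials}

We identify a function $\mathbb{F}_2^D\to\mathbb{F}_2$ with the unique multilinear polynomial in the variables $z_b$ ($b\in D$) that represents it, and a monomial with the corresponding subset of $D$.
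The following lemma is in the spirit of the Chevalley--Warning theorem.

\begin{lemma}
\label{lem:minimal}
Let $D=D_1\cup\dots\cup D_m$ and $g\colon\mathbb{F}_2^D\to\mathbb{F}_2$.
Suppose that, for $I\subset\{1,\dots,m\}$, the value of $g$ at the point whose set of zero coordinates is $\bigcup_{i\in I}D_i$ is $0$ if and only if $|I|=m$.
Then, for every non-empty $J\subset\{1,\dots,m\}$, some monomial of $g$ meets $D_i$ exactly when $i\in J$.
\end{lemma}

\begin{proof}
Substitute $z_b=\prod_{i\colon b\in D_i}u_i$ and reduce using $u_i^2=u_i$.
Each monomial of $g$ turns into the product of the $u_i$ over the sets $D_i$ that it meets.
By assumption, $g$ turns into $1+\prod_i(1+u_i)$, which contains every non-constant monomial.
\end{proof}

A \emph{clause} is a function $1+\prod_{b\in X}(1+z_b)$ with $|X|\leq 2$, that is, a disjunction of at most two variables.
The next lemma is an elementary $\mathbb{F}_2$ counterpart of Mansour's bounds \cite{Man} on the Fourier spectrum of formulas of bounded width.

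\begin{lemma}
\label{lem:clauses}
A product of clauses has at most $4^j$ monomials of degree $j$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear.
Let $g$ be a non-constant product of clauses, and let $X\neq\emptyset$ define one of its factors.
Since $g$ vanishes whenever the variables of $X$ are zero, every monomial of $g$ meets $X$.
For $b\in X$ we have $g=g_0+z_b(g_0+g_1)$, where $g_0$ and $g_1$ arise by setting $z_b=0$ and $z_b=1$.
These are again products of clauses, so at most $2\cdot 4^{j-1}$ monomials of $g$ of degree $j$ contain $b$.
\end{proof}

\section{The upper bound}
\label{sec:example}

\begin{example}[\cite{MW}; see also {\cite[Example 3.2]{GMW}}]
\label{ex:upper}
Take vertices $b_1,\dots,b_m$ of weight $0$, and attach a leaf of weight $1$ to each.
For every non-empty subset of $\{b_1,\dots,b_m\}$, add a vertex of weight $0$ with exactly that neighborhood.
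The resulting connected graph $H_m$ has odd order and total weight $m$.
As shown in \cite{MW}, Bob can hold Alice to weight $1$ on it.
\end{example}

The vertices $b_1,\dots,b_m$ cover all edges of $H_m$.
Hence $H_m$ has treewidth at most $m$, and every minor of $H_m$ has a vertex cover of size at most $m$.
In particular, $H_{n-2}$ has no $K_n$ minor, which gives $c_n\leq 1/(n-2)$.
Similarly, $H_m$ contains no subdivision of a graph with a matching of size $m+1$.
This proves the upper bounds in Theorem \ref{thm:main} and Corollary \ref{cor:main}.
The lower bounds in the corollary follow from the theorem, because none of the graphs concerned contains a subdivision of $K_{n+2}$.

\section{Structural properties of thin sets}
\label{sec:structure}

Round every positive weight down to an integer power of $2$.
This retains at least half of $w(G)$, so from now on we assume that all positive weights are such powers.

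A set $B\subset V$ is \emph{thin} if it is independent, its vertices have positive weight, and every vertex of $G$ has at most two neighbors in $B$ of any given weight.
Subsets of thin sets are thin.
Summing a geometric series, we see that for a thin set $B$ and any $v\in N[B]$,
\begin{equation}
\label{eq:thin}
w(N[v]\cap B)\leq 4\max\{w(b)\colon b\in N[v]\cap B\}.
\end{equation}
Thin sets take over the role played in \cite{GMW} by sets with pairwise disjoint closed neighborhoods.
Their advantage is that passing to them loses only an absolute constant factor.

\subsection{Finding and separating thin sets}

\begin{lemma}
\label{lem:thin}
Either $\alpha=\Omega(w(G))$, or there is a thin set of weight $\Omega(w(G))$.
\end{lemma}

\begin{proof}
A \emph{triple} is a set of three vertices of equal positive weight with a common neighbor, one of which is designated as the \emph{center}.
Fix a maximal family of disjoint triples.

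Suppose first that these triples carry at least half of $w(G)$.
During the game, call a triple of the family \emph{active} if Bob holds one or two of its vertices and Alice holds none.
Whenever there is an active triple, Alice \emph{works} on a heaviest one: she takes its center if that is still free, and one of its free vertices otherwise.
These moves are legal.
When no triple is active, she plays arbitrarily.

Fix $\theta>0$.
Among the triples of weight at least $\theta$, let $s$ be the number in which Alice eventually holds a vertex, and let $t$ be the number taken entirely by Bob.
After Bob's first and second move in each of the latter, Alice works on a triple of weight at least $\theta$.
She works at most twice on any triple, and at most once on a triple taken entirely by Bob.
Thus $2t\leq 2s+t$, that is, $s\geq(s+t)/3$.
As this holds for every $\theta$, Alice collects at least $1/9$ of the weight of the triples.

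Now suppose that the vertices of positive weight outside the triples carry at least half of $w(G)$.
By maximality, no three of them of equal weight have a common neighbor.
Split them according to $\log_2w$ modulo $3$, and let $B_0$ be the heaviest part.
The lighter neighbors in $B_0$ of a vertex $v\in B_0$ weigh at most $2(\frac18+\frac1{64}+\cdots)w(v)=\frac27w(v)$ in total.
Hence deleting from $B_0$ all vertices with a heavier neighbor in $B_0$ leaves weight at least $\frac57w(B_0)$.
What remains induces a graph of maximum degree at most $2$, so it contains an independent set with a third of its weight.
That set is thin.
\end{proof}

The next lemma extends \cite[Lemma 5.2]{GMW} to thin sets.

\begin{lemma}
\label{lem:separation}
Let $B$ be thin, and let $A$ be a connected set disjoint from $N[B]$.
If $w(B\cap Z)\leq\mu$ for every component $Z$ of $G\setminus A$, then $\alpha\geq\frac14(w(B)-\mu)$.
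\end{lemma}

\begin{proof}
Call a vertex of $B$ \emph{untouched} if it is neither taken nor adjacent to a taken vertex.
Alice starts in $A$.
If Bob takes a vertex adjacent to some previously untouched vertices, then she takes a heaviest of them.
By \eqref{eq:thin} and the independence of $B$, she gains at least a quarter of the weight that ceases to be untouched in these two moves.
Otherwise she takes an available vertex of $A$, which touches nothing.

Consider the first turn at which neither rule applies, or the end of the game if there is no such turn.
All of $A$ has been taken.
If $R$ is the set of untouched vertices, then Alice has collected at least $\frac14w(B\setminus R)$.
Lemma \ref{lem:components}, applied with all weights outside $R$ set to zero, gives her a further $\max\{0,\frac12(w(R)-\mu)\}$.
\end{proof}

\subsection{Accessible sets}

A thin set $B$ is \emph{accessible} from a connected set $A$ if $A\cap N[B]=\emptyset$ and every $b\in B$ has a neighbor in $N(A)$ that has no other neighbor in $B$.
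In this situation, for $R\subset B$, let $A_R$ be the component of $G\setminus N[R]$ that contains $A$.
Every $b\in B\setminus R$ belongs to $A_R$, by way of the neighbor just mentioned.
This gives the following.

\begin{observation}
\label{obs:access}
We have $N[B]\setminus N[R]\subset A_R$.
Consequently, each component $Z$ of $G\setminus N[B]$ is either contained in $A_R$, or disjoint from $A_R$ with $N(Z)\subset N[R]$.
\end{observation}

A thin set is \emph{uniform} if any two of its vertices with a common neighbor have equal weight.
Every vertex of $G$ has at most two neighbors in a uniform set.

\begin{lemma}
\label{lem:access}
There is an absolute constant $\gamma\in(0,1]$ such that for every uniform thin set $B$, either $\alpha\geq\gamma w(B)$, or $B$ has an accessible subset of weight at least $\gamma w(B)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph on $B$ in which two vertices are adjacent if they have a common neighbor in $G$.
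Fix a maximal family of vertex-disjoint subgraphs of $\Gamma$ that are stars with five leaves.
We define \emph{clusters} in one of two ways.
\begin{enumerate}
\item[(a)] If the stars cover less than half of $w(B)$, then the uncovered vertices, which induce a subgraph of $\Gamma$ of maximum degree at most $4$, contain a $\Gamma$-independent set of weight at least $w(B)/10$.
The clusters are its one-element subsets.
\item[(b)] Otherwise, the clusters are the components of the subgraph of $\Gamma$ induced on the covered vertices.
\end{enumerate}
In both cases the sets $N[K]$, for clusters $K$, are connected and pairwise disjoint, and all vertices of a cluster have the same weight.

We claim that in case (b), for any cluster $K$ and any $x,y\in N[K]$, at least a sixth of $K$ is accessible from a connected set $A_K\subset N[K]$ that contains $x$ and $y$.
Suppose that $K$ consists of $j$ stars.
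Choose $j-1$ edges of $\Gamma$ that connect these stars, and a common neighbor in $G$ of the two ends of each.
Let $X$ consist of these common neighbors together with $x$ and $y$.
Then $|K\cap N[X]|\leq 2(j+1)\leq 4j$.
Let $A_K$ consist of $X$, the centers of the $j$ stars, the leaves in $N[X]$, and, for each such leaf, a common neighbor of it and its center.
This set is connected.
At least $j$ leaves lie outside $N[X]$, and none of them lies in $N[A_K]$.
Each shares a neighbor with its center, and that neighbor has no third neighbor in $B$.
This proves the claim.

Contract each $N[K]$ to a vertex of weight $w(K)$, give all other vertices weight zero, and apply Theorem \ref{thm:trichotomy} to the resulting graph $F$.
Let $S$ be the set obtained, and let $\hat S$ be the corresponding subset of $V$.

In outcome (1), Lemma \ref{lem:separation} applied to $\hat S$ and the union of the clusters outside it gives $\alpha=\Omega(w(B))$.

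In outcome (2), consider the clusters $K$ whose contracted neighborhoods lie in $N_F(S)$.
In case (a), their union is accessible from $\hat S$.
In case (b), add to $\hat S$, for each such $K$, a set $A_K$ containing a neighbor of $\hat S$.
A sixth of each of these clusters is then accessible from the enlarged set.

In outcome (3) and case (a), Lemma \ref{lem:cycle} gives $\alpha=\Omega(w(B))$.
In outcome (3) and case (b), list $S$ in the order of the cycle, and join each vertex but the last to its successor by a path in $F$ with no inner vertex in $S$.
For each cluster $K$ represented in $S$, at most two of these paths end in $N[K]$.
Choose $A_K$ to contain the vertices of $N[K]$ at which they arrive.
The sets $A_K$, the uncontracted vertices of $S$, and the vertices of $G$ corresponding to the inner vertices of the paths together form a connected set.
A sixth of each cluster represented in $S$ is accessible from it.
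\end{proof}

\section{Strategies}
\label{sec:strategies}

\subsection{Widely spread weights}

We first show that a large gap between weights forces a separation.
The proof uses a ball-growing argument with an averaged radius, as is common in the construction of metric decompositions (compare \cite{CKR}).

\begin{lemma}
\label{lem:gap}
Let $B$ be an accessible uniform thin set in which every vertex has weight at most $w(B)/n^2$.
Suppose that $B$ is partitioned into sets $U$ and $L$, each of weight at least $w(B)/3$, such that $w(u)\geq n^{10}w(b)$ for all $u\in U$ and $b\in L$.
Then $\alpha=\Omega(w(B))$.
\end{lemma}

\begin{proof}
By uniformity, $N[U]$ and $N[L]$ are disjoint.
Let $G'$ arise from $G\setminus N[U]$ by contracting each component of $G\setminus N[B]$.
For a set $Z$ of vertices of $G'$, the notation $U(Z)$ refers to the corresponding subset of $V$.
Take a maximal family of disjoint connected sets $Z$ in $G'$ with $|Z|\leq n^3$ and $|U(Z)|\geq 4n$, and let $Y$ be its union.
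Lemma \ref{lem:contacts}(2) gives $|Y|=O(n^7|U|)$.

For each $y\in Y\cap N[L]$, discard from $L$ the vertices in $N[y]$.
For each contracted vertex $y\in Y$ with a neighbor in $N[L]$, choose one such neighbor $x$, and discard from $L$ the vertices in $N[x]$.
We discard at most $2|Y|$ vertices, of total weight $O(n^{-3})w(U)$.
So the remaining set $L_1$ has weight at least $w(B)/4$.
By Observation \ref{obs:access}, for every $R\subset U\cup L_1$,
\begin{equation}
\label{eq:Y}
\text{each vertex of $Y$ that lies in $N[L]$ or has a neighbor there is contained in $A_R$.}
\end{equation}

For $b\in L_1$, let $\lambda_i(b)=U(Z)$, where $Z$ is the ball of radius $i$ around $b$ in $G'\setminus Y$.
These sets increase with $i$.
For $i\leq 32n+4$ we have $|\lambda_i(b)|<4n$, since otherwise a union of $4n$ paths from $b$ could be added to the maximal family.
Hence $\lambda_i(b)=\lambda_{i+4}(b)$ for at least half of the $8n$ values $i\in\{4,8,\dots,32n\}$.
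By averaging, we can fix such a value $i$ for which
\[
L_2=\{b\in L_1\colon\lambda_i(b)=\lambda_{i+4}(b)\}
\]
has weight at least $w(B)/8$.
Call $\lambda_i(b)$ the \emph{label} of $b\in L_2$.
If $b,b'\in L_2$ are at distance at most $4$ in $G'\setminus Y$, then $\lambda_i(b')\subset\lambda_{i+4}(b)=\lambda_i(b)$, and by symmetry their labels are equal.

Let $R\subset U\cup L_2$.
Call $b,b'\in R$ \emph{close} if $N[b]$ and $N[b']$ intersect, are adjacent, or are both adjacent to a component of $G\setminus N[B]$ disjoint from $A_R$.
By Observation \ref{obs:access}, two vertices of $R$ in the same component of $G\setminus A_R$ are joined by a chain of close pairs.
By \eqref{eq:Y}, close vertices of $L_2$ are at distance at most $4$ in $G'\setminus Y$, so they have the same label.
Likewise, if $b\in L_2$ is close to $u\in U$, then $u\in\lambda_2(b)$, so $u$ belongs to the label of $b$.

If no label is carried by more than half of the weight of $L_2$, then take $R=L_2$.
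Each component of $G\setminus A_R$ contains at most half of the weight of $R$, and Lemma \ref{lem:separation} gives $\alpha\geq w(L_2)/8$.

Otherwise, let $L_3$ be the set of vertices with a common label $\lambda$ and with $w(L_3)>w(L_2)/2$, and take $R=L_3\cup(U\setminus\lambda)$.
No component of $G\setminus A_R$ meets both $L_3$ and $U\setminus\lambda$.
Since $|\lambda|<4n$, we have $w(U\setminus\lambda)\geq w(B)/4$.
Lemma \ref{lem:separation} again gives $\alpha=\Omega(w(B))$.
\end{proof}

\begin{lemma}
\label{lem:spread}
For every thin set $B$, either $\alpha=\Omega(w(B)/n)$, or $B$ has a subset of weight $\Omega(w(B))$ in which all weights are within a factor of $n^{10}$ of each other.
\end{lemma}

\begin{proof}
Let $\delta=\gamma/100$, with $\gamma$ as in Lemma \ref{lem:access}.
For $i\geq 0$, define the \emph{window}
\[
W_i=\{b\in B\colon n^{-10(i+1)}w(B)<w(b)\leq n^{-10i}w(B)\}.
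\]
We may assume that every window has weight at most $\delta w(B)$.
Discard $W_0$, and then keep either the even or the odd windows, retaining weight at least $w(B)/3$.
Weights in different retained windows differ by a factor of at least $n^{10}$.

Call $b\in B$ \emph{crowded} if at least $n$ vertices of $B$ of weight at least $n^{10}w(b)$ are at distance $2$ from $b$.
Fix a weight $\omega$, and join two vertices of $B$ of weight $\omega$ if they have a common neighbor.
Since $B$ is thin, $G$ contains a subdivision of the resulting graph.
By Theorem \ref{thm:degree}, the vertices of weight $\omega$ therefore split into $O(n^2)$ sets, each with pairwise disjoint closed neighborhoods.
Applying Lemma \ref{lem:contacts}(1) to each of these families of neighborhoods shows that there are $O(n^4)\,|\{u\in B\colon w(u)\geq n^{10}\omega\}|$ crowded vertices of weight $\omega$.
Summing over the powers of two $\omega$, the crowded vertices have total weight
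\[
O(n^4)\sum_{u\in B}\ \sum_{\omega\leq n^{-10}w(u)}\omega=O(n^{-6})\,w(B).
\]
Discard them too.
Weight at least $w(B)/4$ remains.

Split what is left of each window into \emph{groups}, each consisting of vertices of a single weight and having total weight at most $2\delta w(B)/n$.
As individual weights are at most $n^{-10}w(B)$, we can arrange that all but at most one group for each weight have total weight at least $\delta w(B)/n$.
A window then has at most $n+O(\log n)$ groups.
Add empty groups to make this number exactly $2n$.

Choose one group from each window, uniformly and independently at random.
Let $B_1$ be the set of chosen vertices that are not at distance $2$ from a heavier chosen vertex.
Each remaining vertex is chosen with probability $1/(2n)$.
As it is not crowded, it then belongs to $B_1$ with conditional probability at least $1/2$.
So we can fix a choice with $w(B_1)\geq w(B)/(16n)$.

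The set $B_1$ is uniform.
By Lemma \ref{lem:access}, we may assume that it has an accessible subset $B_2$ with $w(B_2)\geq\gamma w(B)/(16n)$.
The vertices of $B_2$ of any single weight lie in one group, so they weigh at most $2\delta w(B)/n\leq w(B_2)/3$ in total.
Distinct weights in $B_2$ differ by a factor of at least $n^{10}$, and each is at most $n^{-10}w(B)\leq w(B_2)/n^2$.
Cutting $B_2$ at a suitable weight thus gives a partition as required in Lemma \ref{lem:gap}.
Hence $\alpha=\Omega(w(B_2))=\Omega(w(B)/n)$.
\end{proof}

\subsection{Concentrated weights: preparation}

Let $\rho=n^{1/6}$.
In this subsection and the next, $B$ is a thin set whose weights lie in $[1,\rho]$.
In particular, $|B|\leq w(B)$.
The \emph{cost} of a set $X\subset V$ with respect to $B$ is $w(N[X]\cap B)$.
Cost is monotone and subadditive, and by \eqref{eq:thin} a single vertex costs at most $4\rho$.

\begin{lemma}
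\label{lem:paths}
Either $\alpha=\Omega(w(B)/n)$, or there are a set $B'\subset B$ with $w(B')\geq w(B)/2$ and a connected set $A_0$ such that, with respect to $B'$, the cost of $A_0$ is $O(w(B')/\rho)$ and every vertex is joined to $A_0$ by a path of cost $O(\rho)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the graph on $B$ in which two vertices are adjacent if $G$ has a path between them with at most four vertices in $N[B]$.
Such a path costs at most $16\rho$.
Let $\Delta=\rho^2$, and let $B'$ be the set of vertices of degree at least $\Delta$ in $\Lambda$.

Suppose that $w(B')\geq w(B)/2$, and measure costs with respect to $B'$.
Let $M$ be a maximal subset of $B'$ with pairwise disjoint closed neighborhoods in $\Lambda$.
Then $|M|\leq w(B)/\Delta$, and every vertex of $B'$ is within distance $2$ of $M$ in $\Lambda$.
Every $v\in V$ is joined to some vertex $\pi(v)\in M$ by a path $Q_v$ of cost $O(\rho)$: go to a nearest vertex of $N[B']$, then to $B'$, and then along the paths representing at most two edges of $\Lambda$.
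We take $\pi(v)=v$ for $v\in M$.
The pairs $\pi(u)\pi(v)$ with $uv\in E(G)$ form a connected graph on $M$.
Choose a spanning tree of it, and let $A_0$ consist of $M$ and the two paths $Q_u,Q_v$ for each edge of the tree.
This set is connected and has cost $O(\rho|M|)=O(w(B')/\rho)$, as required.

Now suppose that $w(B')<w(B)/2$.
Then $B\setminus B'$ contains a $\Lambda$-independent set of weight $\Omega(w(B)/\Delta)$.
The closed neighborhoods in $G$ of its vertices are pairwise disjoint and non-adjacent, so it is uniform.
By Lemma \ref{lem:access}, we may assume that it has an accessible subset $B_1$ of weight $\Omega(w(B)/\Delta)$.

Call a component $Z$ of $G\setminus N[B_1]$ \emph{shared} if it is adjacent to $N[b]$ and $N[b']$ for two distinct $b,b'\in B_1$.
In that case, a path from $N[b]$ to $N[b']$ through $Z$ has an inner vertex in $N[B]$, because $bb'\notin E(\Lambda)$.
The first such vertex lies in $N[b'']$ for some $b''\in B\setminus B_1$.
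Since $B$ is independent, $b''\in Z$, and $b''$ is a neighbor of $b$ in $\Lambda$.
Thus each $N[b]$ with $b\in B_1$ is adjacent to fewer than $\Delta$ shared components.

Put each vertex of $B_1$ into a set $R$ independently with probability $1/(2\Delta)$.
Let $R'$ be the set of those $b\in R$ for which all shared components adjacent to $N[b]$ are contained in $A_R$.
By Observation \ref{obs:access}, conditionally on $b\in R$, each of these components fails to be contained in $A_R$ with probability at most $1/(2\Delta)$.
So we can fix $R$ with $w(R')\geq w(B_1)/(4\Delta)$.
The vertices of $R'$ lie in distinct components of $G\setminus A_R$, and each weighs at most $\alpha$.
Lemma \ref{lem:separation} gives $\alpha\geq\frac14(w(R')-\alpha)$.
Therefore $\alpha=\Omega(w(B)/\Delta^2)=\Omega(w(B)/n^{2/3})$.
\end{proof}

Until the end of Subsection \ref{sec:parity}, assume that the second outcome of Lemma \ref{lem:paths} holds, and write $B$ for $B'$.
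Let $2^\ell\leq\rho$ be the largest weight in $B$.
For $0\leq k\leq\ell+1$, define
\[
B_k=\{b\in B\colon w(b)=2^k\},\qquad U_k=\{b\in B\colon w(b)\geq 2^k\},\qquad G_k=G\setminus N[U_k].
\]
Let $r=\rho^2$ and $d=\rho^3$.
A component of $G_k$ is \emph{large} if its cost is at least $r$, and \emph{small} otherwise.
A set $X$ \emph{exposes} a vertex $b\in B_k$ if $b$ has a neighbor in $N[X]\setminus N[U_{k+1}]$.

\begin{lemma}
\label{lem:prepare}
There is a connected set $A$ of cost at most $w(B)/2$ with the following properties.
\begin{enumerate}
\item For $0\leq k\leq\ell+1$, every vertex of a large component of $G_k$ is joined to $A$ by a path in $G_k$ of cost at most $4r$.
\item For $0\leq k\leq\ell$, every component of $G_k$ disjoint from $A$ exposes fewer than $d$ vertices of $B_k$ that are not exposed by $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $A=A_0$.
For each $k$, take a maximal family of connected sets $X$ in $G_k$ that have costs in $[r,2r]$ and pairwise disjoint sets $N[X]\cap B$.
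It has at most $w(B)/r$ members.
Add to $A$ a path of cost $O(\rho)$ from each member to $A_0$.
Over all $k$, these paths cost $O(w(B)\log\rho/\rho)$.

Let $v$ lie in a large component of $G_k$.
Growing a connected set from $v$ one vertex at a time, we obtain a connected set $X'\ni v$ in $G_k$ with cost in $[r,2r]$.
By maximality, there is $b\in N[X]\cap N[X']\cap B$ for some member $X$.
We have $b\notin U_k$ because $X$ avoids $N[U_k]$, and then $b\notin N[U_k]$ because $B$ is independent.
So $X\cup X'\cup\{b\}$ is connected in $G_k$, meets $A$, and costs at most $4r$.
This proves (1), which remains true when $A$ is enlarged.

As long as some component $Z$ violates (2), add to $A$ both $Z$ and a path of cost $O(\rho)$ from $Z$ to $A_0$.
By (1), $Z$ is small, so this step costs $O(r)$.
It makes $A$ expose at least $d$ new vertices, so there are at most $w(B)/d$ such steps.
The final set $A$ has cost $O(w(B)\log\rho/\rho)\leq w(B)/2$.
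\end{proof}

\subsection{Concentrated weights: the parity strategy}
\label{sec:parity}

Fix $A$ as in Lemma \ref{lem:prepare}.
A \emph{plan} is a connected set $P$ containing $A$.
The vertices in $R(P)=B\setminus N[P]$ are \emph{live} for $P$, and the other vertices of $B$ are \emph{dead}.
Let $C_k(P)$ be the component of $G\setminus N[R(P)\cap U_k]$ that contains $P$.
Since it contains $A$, it depends only on $R(P)\cap U_k$.
We have
\[
P\subset C_0(P)\subset C_1(P)\subset\dots\subset C_{\ell+1}(P)=V.
\]
The set $C_0(P)$ is a plan with the same live vertices as $P$, and it contains all dead vertices because $B$ is independent.

The following lemma is the central step of the proof.

\begin{lemma}
\label{lem:repair}
Let $0\leq k\leq\ell$, and let $P$ be a plan with $|C_{k+1}(P)|$ odd.
Then there is a plan $P'\supseteq P$ such that $C_j(P')=C_j(P)$ for all $j>k$, the size of $C_k(P')$ is odd, and
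\[
w(R(P)\setminus R(P'))=O(n2^k).
\]
\end{lemma}

\begin{proof}
Replacing $P$ by $C_0(P)$, we may assume that $P$ contains all its dead vertices.
Let $C=C_{k+1}(P)$ and $R^+=R(P)\cap U_{k+1}$.
We consider only plans $P'$ with $P\subset P'\subset C$.
All of them satisfy $R(P')\cap U_{k+1}=R^+$, and hence $C_j(P')=C_j(P)$ for $j>k$.
One of them is
\[
P_1=N[P]\setminus N[R^+]=N[P]\cap C.
\]
A vertex of $N[U_{k+1}]\setminus N[R^+]$ lies in $N[u]$ for some dead $u$, and $u\in P$.
Therefore
\begin{equation}
\label{eq:P1}
N[U_{k+1}]\setminus N[R^+]\subset P_1.
\end{equation}

\smallskip\noindent\emph{The parity polynomial.}
Introduce variables $z_b$ for $b\in B_k$.
For $v\in V$, let $f_v=1$ if $v\in N[R^+]$, and otherwise let $f_v$ be the clause on the set $N[v]\cap B_k$, which has at most two elements.
Let $\calZ$ be the family of components of $G_k$ disjoint from $A$.
Define, over $\mathbb{F}_2$,
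\[
f_Z=\prod_{v\in N(Z)}f_v\quad\text{for }Z\in\calZ,\qquad\qquad f=\sum_{v\in V}f_v+\sum_{Z\in\calZ}|Z|\,f_Z.
\]
Write $f(P')$ for the value of $f$ at the point where $z_b=1$ exactly when $b$ is live for $P'$.

Let $R=R(P')\cap U_k$.
Every vertex of $N[U_k]\setminus N[R]$ lies in the closed neighborhood of a vertex that is dead for $P'$, so it belongs to $C_k(P')$.
Hence $V\setminus C_k(P')$ is the disjoint union of $N[R]$ and those $Z\in\calZ$ with $N(Z)\subset N[R]$.
This shows that $f(P')\equiv|V\setminus C_k(P')|\pmod 2$.
As $|V|$ is odd, our task is to find $P'$ with $f(P')=0$ while losing little live weight.
Since $C_k(C)=C$ has odd size, we have $f(C)=0$.

\smallskip\noindent\emph{Extensions.}
An \emph{extension} is a set $Q\subset C$ of cost at most $4r$ such that $P\cup Q$ is connected.
We claim that every $v\in C$ lies in an extension.
If $v\in N[U_{k+1}]$, then $\{v\}$ is an extension by \eqref{eq:P1}.
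Otherwise $v$ lies in a component $Z$ of $G_{k+1}$, and $Z\subset C$.
If $Z$ is large, use the path from Lemma \ref{lem:prepare}(1).
If $Z$ is small and meets $P$, use $Z$.
If $Z$ is small and disjoint from $P$, then it has a neighbor $x$ in the connected set $C$.
We have $x\in N[U_{k+1}]$, so $x\in P_1$ by \eqref{eq:P1}, and $Z\cup\{x\}$ is an extension.

\smallskip\noindent\emph{First stage.}
By the claim and $f(C)=0$, there is a smallest family of extensions $Q_1,\dots,Q_m$ such that $f(P_1\cup Q)=0$, where $Q=Q_1\cup\dots\cup Q_m$.
We show that $Q$ has cost $O(n)$.

Let $D_i$ be the set of vertices of $N[Q_i]\cap B_k$ that are live for $P_1$, and let $D=\bigcup_iD_i$.
Then $|D|\leq 4rm$.
Let $g$ arise from $f$ by setting $z_b=0$ for all $b$ dead for $P_1$, and $z_b=1$ for all other $b\notin D$.
By the minimality of $m$, Lemma \ref{lem:minimal} applies, so $g$ has at least $2^m-1$ monomials.

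On the other hand, $g$ has degree less than $d$.
Indeed, suppose that $b\in D$ occurs in $f_Z$.
Then $b$ has a neighbor $v\in N(Z)\setminus N[R^+]$.
As $b$ is live for $P_1$, we have $v\notin P_1$, and \eqref{eq:P1} gives $v\notin N[U_{k+1}]$.
So $Z$ exposes $b$.
But $A$ does not expose $b$, because $N[A]\setminus N[U_{k+1}]\subset P_1$.
By Lemma \ref{lem:prepare}(2), each $f_Z$ thus involves fewer than $d$ variables of $D$, while each $f_v$ involves at most two.

It follows that $2^m-1\leq(4rm+1)^d$, whence $m=O(d\log\rho)$.
The cost of $Q$ is therefore $O(rd\log\rho)=O(\rho^5\log\rho)=O(n)$.

\smallskip\noindent\emph{Second stage.}
Let $P_2=P\cup Q$.
Since $f(P_2\cup P_1)=0$, there is a smallest set $\{x_1,\dots,x_q\}\subset P_1$ such that $P'=P_2\cup\{x_1,\dots,x_q\}$ satisfies $f(P')=0$.
Note that adding any subset of $P_1$ to $P_2$ gives a plan, as $P_1\subset N[P]$.
We show that $q=O(n)$, and for this we may assume that $q\geq 32n$.

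Let $E_i$ be the set of vertices of $N[x_i]\cap B_k$ that are live for $P_2$, and let $E=\bigcup_iE_i$.
Then $|E_i|\leq 2$.
Let $h$ arise from $f$ by setting $z_b=0$ for all $b$ dead for $P_2$, and $z_b=1$ for all other $b\notin E$.
Put $s=\lfloor q/32\rfloor$.
By Lemma \ref{lem:minimal}, applied to the sets $J$ of size $s$, the polynomial $h$ has at least $\binom qs\geq 32^s$ monomials of degree at most $2s$.

Each of these is a monomial of one of the summands $f_v$ or $f_Z$ after the substitution.
The summand $f_Z$ then involves only the variables of $E(Z)$, the set of vertices of $E$ at distance $2$ from $Z$.
The summands $f_v$, and the summands $f_Z$ with $|E(Z)|<4n$, have degree less than $4n$.
Together they contribute at most $\sum_{j\leq 4n}\binom{2q}{j}\leq(eq/2n)^{4n}$ distinct monomials.
By Lemma \ref{lem:contacts}(2), there are only $O(n^4q)$ other summands.
Each is a product of clauses, so by Lemma \ref{lem:clauses} it has at most $2\cdot 16^s$ monomials of degree at most $2s$.
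Altogether,
\[
32^s\leq\Bigl(\frac{eq}{2n}\Bigr)^{4n}+O(n^4q)\cdot 16^s.
\]
If $q/n$ exceeds a large absolute constant, then both terms on the right are less than $32^s/2$.
Hence $q=O(n)$.

Finally, no $x_i$ lies in $N[R^+]$.
By \eqref{eq:thin}, the vertices of $R(P)$ in $N[x_i]$ weigh at most $2^{k+2}$ in total.
Thus $w(R(P)\setminus R(P'))\leq O(n)+q2^{k+2}=O(n2^k)$.
\end{proof}

\begin{lemma}
\label{lem:strategy}
Under the assumptions of this subsection, $\alpha=\Omega(w(B)/n)$.
\end{lemma}

\begin{proof}
Call a plan $P$ \emph{balanced} if $P=C_0(P)$ and all of $|C_0(P)|,\dots,|C_{\ell+1}(P)|$ are odd.
Suppose that a plan $P$ has $|C_j(P)|$ odd for all $j>k$.
Apply Lemma \ref{lem:repair} at the levels $k,k-1,\dots,0$ in turn, and replace the result by its set $C_0$.
This extends $P$ to a balanced plan and loses live weight $O(n)(2^k+2^{k-1}+\dots+1)=O(n2^k)$.

Since $C_{\ell+1}(A)=V$ has odd size, Alice can begin with a balanced plan of live weight at least $w(B)/2-O(n2^\ell)$.
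Her first move is any vertex of it.
After each of her moves, she will have a balanced plan $P$ containing all taken vertices.

Suppose that Bob takes a vertex of $P$.
The number of taken vertices is now even, while $P$ is connected and has odd size.
So Alice can take an available vertex of $P$, and she keeps her plan.

Suppose that Bob takes a vertex $x\notin P$.
Then $x\in N(P)$, so $x$ is not live.
As $P$ is a component of $G\setminus N[R(P)]$, the vertex $x$ has a live neighbor.
Alice takes a heaviest live neighbor $b$ of $x$, say with $w(b)=2^k$.
Passing to the plan $P\cup\{x,b\}$ loses live weight at most $2^{k+2}$, by \eqref{eq:thin} and the independence of $B$.
No vertex of $U_{k+1}$ is lost, so the sets $C_j$ with $j>k$ do not change.
Alice extends this plan to a balanced one, losing further live weight $O(n2^k)$.
In total, she has gained $w(b)$ while the live weight has dropped by $O(nw(b))$.

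At the end of the game the plan is $V$, and nothing is live.
Hence Alice has collected at least $\Omega(w(B)/n)-O(2^\ell)$.
Since also $\alpha\geq 2^\ell$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The upper bound was shown in Section \ref{sec:example}.
For the lower bound, we may assume that $w(G)>0$ and that all positive weights are powers of $2$.
By Lemmas \ref{lem:thin} and \ref{lem:spread}, either $\alpha=\Omega(w(G)/n)$, or there is a thin set of weight $\Omega(w(G))$ whose weights are within a factor of $n^{10}$ of each other.
Split that set into $60$ parts, in each of which the weights are within a factor of $n^{1/6}$ of each other, and let $B$ be the heaviest part.
After multiplying all weights by a power of $2$, the weights in $B$ lie in $[1,\rho]$.
Lemmas \ref{lem:paths} and \ref{lem:strategy} now give $\alpha=\Omega(w(B)/n)=\Omega(w(G)/n)$.
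\qed

\begin{thebibliography}{99}

\bibitem{BT}
B.~Bollobás and A.~Thomason, Proof of a conjecture of Mader, Erdős and Hajnal on topological complete subgraphs, \emph{European J. Combin.} 19 (1998), 883--887.

\bibitem{CKR}
G.~Călinescu, H.~Karloff, and Y.~Rabani, Approximation algorithms for the 0-extension problem, \emph{SIAM J. Comput.} 34 (2005), 358--372.

\bibitem{CKM10}
J.~Cibulka, J.~Kynčl, V.~Mészáros, R.~Stolař, and P.~Valtr, Solution of Peter Winkler's pizza problem, in: \emph{Fete of Combinatorics and Computer Science}, Springer, 2010, 63--93.

\bibitem{CKM13}
J.~Cibulka, J.~Kynčl, V.~Mészáros, R.~Stolař, and P.~Valtr, Graph sharing games: complexity and connectivity, \emph{Theoret. Comput. Sci.} 494 (2013), 49--62.

\bibitem{Gag}
A.~Gągol, Master's thesis, Jagiellonian University; result as quoted in \cite{GMW}.

\bibitem{GMW}
A.~Gągol, P.~Micek, and B.~Walczak, Graph sharing game and the structure of weighted graphs with a forbidden subdivision, \emph{J. Graph Theory} 85 (2017), 22--50; arXiv:1411.6727.

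\bibitem{KLP}
E.~J. Kim, A.~Langer, C.~Paul, F.~Reidl, P.~Rossmanith, I.~Sau, and S.~Sikdar, Linear kernels and single-exponential algorithms via protrusion decompositions, arXiv:1207.0835.

\bibitem{KMU}
K.~Knauer, P.~Micek, and T.~Ueckerdt, How to eat $4/9$ of a pizza, \emph{Discrete Math.} 311 (2011), 1635--1645.

\bibitem{KS}
J.~Komlós and E.~Szemerédi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{LRRS}
A.~Langer, F.~Reidl, P.~Rossmanith, and S.~Sikdar, Linear kernels on graphs excluding topological minors, arXiv:1201.2780.

\bibitem{Man}
Y.~Mansour, An $O(n^{\log\log n})$ learning algorithm for DNF under the uniform distribution, \emph{J. Comput. System Sci.} 50 (1995), 543--550.

\bibitem{MW}
P.~Micek and B.~Walczak, Parity in graph sharing games, \emph{Discrete Math.} 312 (2012), 1788--1795.

\end{thebibliography}

\end{document}
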